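\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=2.25cm,vmargin=2.75cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Smooth Exponential Attractors with Optimal Rate\\ for Piston-Theoretic Plates with Arbitrary Damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study a clamped von Karman or Berger plate, without rotational inertia, with frictional damping $ku_t$ and a non-conservative force of order $2-\sigma$. Howell, Lasiecka and Webster obtained a fractal exponential attractor for the Berger plate with large $k$. They left open its smoothness, the case of small damping, and the von Karman plate. We settle all three questions. For both models and every $k>0$, a bounded subset of $H^4\times H^2$ attracts bounded sets at the rate $e^{-kt/2}$. For each $\gamma<k/2$ it contains an exponential attractor of rate $\gamma$, whose fractal dimension in the energy space is $O((k/2-\gamma)^{1-2/\sigma})$. The bounds on regularity and dimension are polynomial in $1/k$ and in the size of the data. No compact set attracts faster than $e^{-kt/2}$, and an example shows that the exponent $1-2/\sigma$ is optimal. The main tool is a dispersive estimate for the clamped plate, which yields quasi-stability of the von Karman dynamics on every bounded set.

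\medskip
\noindent{\bf Key terms}: exponential attractor, von Karman plate, quasi-stability, Strichartz estimate, fractal dimension
\end{abstract}

\section{Introduction}
This paper concerns the long-time behavior of a thin nonlinear plate under a non-conservative load. Its global attractor is known to be smooth and finite dimensional for any positive damping \cite{HLW}. We ask how fast trajectories approach a smooth finite dimensional set, and how large that set must be.

We write $\dist_Y(B,K)=\sup_{y\in B}\inf_{x\in K}\|y-x\|_Y$. For a dynamical system $(S_t,Y)$, a set $K$ \emph{attracts at rate $\gamma$} if for every bounded $B\subset Y$ there is $C_B$ with
\[
\dist_Y(S_tB,K)\le C_Be^{-\gamma t}\quad\text{for all large }t .
\]
A \emph{fractal exponential attractor of rate $\gamma$} is a compact, forward invariant set which attracts at rate $\gamma>0$ and has finite fractal (upper box) dimension $\dim_f$ in $Y$. If the dimension is known to be finite only in a weaker topology, the attractor is called \emph{generalized}.

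\subsection{Motivation: Panel Flutter}
Piston theory replaces the pressure of a fast gas flow on a panel by $-\mu(u_t+Uu_x)$, where $U$ is the flow speed. The first term damps the panel. The second feeds energy into it and destroys the gradient structure of the dynamics. Flutter occurs when the damping is small relative to $U$, so results that require large damping miss the regime of most interest. See \cite{springer,HLW} for the modeling.

\subsection{Model}
Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary $\Gamma$, and let $k>0$. We consider
\begin{equation}\label{plate}
\begin{cases}
u_{tt}+\Delta^2u+ku_t+f(u)=p+Lu&\text{in }\Omega,\\
u=\partial_\nu u=0&\text{on }\Gamma,\\
u(0)=u_0,\quad u_t(0)=u_1.
\end{cases}
\end{equation}
Here $p\in L^2(\Omega)$, and $L:H^{2-\sigma}(\Omega)\to L^2(\Omega)$ is a bounded linear operator for some $\sigma>0$. Decreasing $\sigma$ if necessary, we assume $0<\sigma<2$. Piston theory corresponds to $\sigma=1$. The nonlinearity is one of
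\[
f_B(u)=(b-\|\nabla u\|^2)\Delta u\quad\text{(Berger)},\qquad f_V(u)=-[u,v(u)+F_0]\quad\text{(von Karman)},
\]
with $b\in\R$ and $F_0\in H^4(\Omega)$. The bracket is $[u,w]=u_{xx}w_{yy}+u_{yy}w_{xx}-2u_{xy}w_{xy}$. The Airy function $v(u,w)\in H_0^2(\Omega)$ solves $\Delta^2v=-[u,w]$, and $v(u)=v(u,u)$.

\medskip\noindent{\bf Notation.} The norm and inner product of $L^2$ are $\|\cdot\|$ and $(\cdot,\cdot)$. Let $A=\Delta^2$ with domain $H^4\cap H_0^2$. Its eigenvalues satisfy $\lambda_j\ge cj^2$, and $\varphi_j$ are orthonormal eigenfunctions. We set $Y=H_0^2\times L^2$ and $W=(H^4\cap H_0^2)\times H_0^2$, with
\[
\|(u_0,u_1)\|_Y^2=\|\Delta u_0\|^2+\|u_1\|^2,\qquad \|(u_0,u_1)\|_W^2=\|Au_0\|^2+\|\Delta u_1\|^2 .
\]
Closed balls of $W$ are compact in $Y$. The size of the data is measured by
\[
\Lambda=2+k+k^{-1}+\|L\|+\|p\|+|b|+\|F_0\|_{H^4}.
\]
The symbols $P$ and $P_R$ denote quantities of the form $C\Lambda^q$ and $C(\Lambda+R)^q$, \emph{where $C$ and $q$ depend only on $\Omega$ and $\sigma$}. They may change from line to line.

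\subsection{Energies and Well-Posedness}
We use two known properties of the bracket \cite[Section 1.4]{springer}. The form $([a,w],z)$ is symmetric on $(H_0^2)^3$, and the Airy function has the sharp regularity \cite{FHLT}
\begin{equation}\label{airy}
\|v(a,z)\|_{W^{2,\infty}}\le C\|\Delta a\|\,\|\Delta z\|,\qquad a,z\in H_0^2 .
\end{equation}
Write $f(u)=f'(0)u+\cT(u,u,u)$, where $f'(0)u$ is $b\Delta u$ or $-[u,F_0]$. The map $\cT(a,w,z)$ is the average, over permutations of its arguments, of $-(\nabla w,\nabla z)\Delta a$ for $f_B$, and of $-[a,v(w,z)]$ for $f_V$. Then:
\begin{itemize}
\item $\cT:(H_0^2)^3\to L^2$ is bounded, and $(\cT(a,w,z),\zeta)$ is symmetric in all four arguments;
\item $f'(0)$ is symmetric, $\|f'(0)z\|\le P\|\Delta z\|$, and $|(f'(0)z,z)|\le P\|\nabla z\|^2$;
\item $\cN(u):=(\cT(u,u,u),u)$ equals $\|\nabla u\|^4$ for $f_B$, and $\|\Delta v(u)\|^2$ for $f_V$.
\end{itemize}
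For each $y=(u_0,u_1)\in Y$, problem \eqref{plate} has a unique global generalized (mild) solution $S_ty=(u(t),u_t(t))\in C(\R_+;Y)$. The maps $S_t$ form a dynamical system, and they are Lipschitz on bounded sets, uniformly on bounded time intervals. The energy
\[
\mathcal E=\tfrac12\|u_t\|^2+\tfrac12\|\Delta u\|^2+\tfrac14\cN(u)+\tfrac12(f'(0)u,u)-(p,u)
\]
satisfies $\mathcal E'=-k\|u_t\|^2+(Lu,u_t)$. See \cite[Section 4.1]{springer} and \cite[Proposition 1.1]{HLW}.

\subsection{Results and Discussion}
\subsubsection{Main Results}
\begin{theorem}\label{main}
Let $f=f_B$ or $f=f_V$, and let $k>0$ be arbitrary.
\begin{enumerate}
\item[(i)] There is a forward invariant set $\cS$, compact in $Y$, with $\sup_{y\in\cS}\|y\|_W\le P$, which attracts at rate $k/2$.
\item[(ii)] For every $\gamma\in(0,k/2)$ there is a fractal exponential attractor $\cA_\gamma\subset\cS$ of rate $\gamma$, with
\[
\dim_f\cA_\gamma\le P\Big(\frac k2-\gamma\Big)^{1-2/\sigma}.
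\]
\item[(iii)] The global attractor $\cA$ satisfies $\sup_{y\in\cA}\|y\|_W\le P$ and $\dim_f\cA\le P$.
\end{enumerate}
\end{theorem}

The proof rests on a quasi-stability estimate which holds on every bounded set and has the decay rate of the high frequencies of the linear plate.

\begin{theorem}\label{quasi}
Let $f=f_B$ or $f=f_V$, and $k>0$. If $\|y_i\|_Y\le R$ and $S_ty_i=(u^i(t),u^i_t(t))$ for $i=1,2$, then for all $t\ge0$
\begin{equation}\label{qs}
\|S_ty_1-S_ty_2\|_Y\le 2e^{-kt/2}\|y_1-y_2\|_Y+P_R\sup_{[0,t]}\|u^1-u^2\| .
\end{equation}
\end{theorem}

The rates in Theorem \ref{main}, and the exponent in part (ii), are optimal. In the example below, $(r,\omega)$ are polar coordinates and $L_\sigma$ multiplies the angular mode $e^{im\omega}$ by $i\,\mathrm{sgn}(m)|m|^{2-\sigma}$. In particular $L_1=x\partial_y-y\partial_x$.

\begin{theorem}\label{sharp}
Let $f=f_B$ or $f=f_V$, and $k>0$.
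\begin{enumerate}
\item[(i)] For any data, any nonempty compact $K\subset Y$, and any closed ball $B\subset Y$ of radius $R$,
\[
\dist_Y(S_tB,K)\ge Re^{-kt/2},\qquad t\ge0 .
\]
\item[(ii)] Let $\Omega$ be the unit disc, $p=0$, $b=0$, $F_0=0$ and $L=L_\sigma$. There are $c,\e_0>0$ such that every compact set $K$ which attracts at a rate $\gamma\in(k/2-\e_0,k/2)$ satisfies
\[
\dim_fK\ge c\Big(\frac k2-\gamma\Big)^{1-2/\sigma}.
\]
Hence this system has no fractal exponential attractor of rate $k/2$.
\item[(iii)] In the same example, $\dim_f\cA\ge c_\sigma k^{-2/\sigma}$ for all small $k$, with $c_\sigma>0$ independent of $k$.
\end{enumerate}
\end{theorem}

\subsubsection{Relation to Past Work}
The closest work is that of Howell, Lasiecka and Webster \cite[Theorems 1.3--1.7]{HLW}, which builds on the quasi-stability theory of Chueshov and Lasiecka \cite{memoir,springer}. For \eqref{plate} it gives:
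\begin{itemize}
\item a global attractor, bounded in $W$ and finite dimensional, for both models and all $k>0$;
\item a generalized exponential attractor for $f_B$ with any $k>0$, and for $f_V$ with $k$ large (the latter is from \cite{springer});
\item a fractal exponential attractor, and a smooth exponentially attracting set, for $f_B$ with $k$ large.
\end{itemize}
For $f_V$ and small $k$, quasi-stability is proved there only on the attractor, by the finite-net argument of \cite{GLW,CLW}. That argument relies on compactness and gives no control of the constants. Section 8.1 of \cite{HLW} conjectures that the exponential attractor for $f_B$ can be taken bounded in $W$ when $k$ is large and the dissipation integral is finite. Section 8.2 raises doubts that quasi-stability for $f_V$ extends off the attractor without large damping. Theorem \ref{main} proves the conjecture with neither hypothesis and for both models, and Theorem \ref{quasi} provides the extension.

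Later work on non-conservative plates includes \cite{webster,BGLW}, which obtain generalized exponential attractors for nonlinearities of Berger type, and \cite{LRR}, which treats global attractors under nonlinear damping. There are also abstract constructions of exponential attractors for differentiable maps \cite{DN,CS}. These do not by themselves give boundedness in $W$ or the bounds of Theorem \ref{main}. For damped wave systems, sharp dimension bounds as the damping vanishes are proved in \cite{IKZ}. Theorem \ref{sharp}(iii) uses the same source of instability, namely a rotational force.

\subsubsection{Principal Contributions and Methods}
\begin{enumerate}
\item The Airy estimate \eqref{airy} is critical at each fixed time. We show that finite energy solutions lie in $L^2_tC^{1,\alpha}_x$, so the estimate becomes subcritical after integration in time. The use of Strichartz estimates on short, frequency dependent time intervals goes back to \cite{BGT} and, for domains, \cite{anton}. The clamped plate does not factor into Schr\"odinger equations up to the boundary. We handle the boundary layer with a Morawetz identity of the kind used in \cite{LS}.
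\item The gain is a power of a lower order norm. This gives the exact rate in \eqref{qs}. Averaging in time then produces $\cS$, with no decomposition of the dynamics.
\item The dimension bound comes from the classical method of volume contraction \cite{temam}, in a time dependent metric as in \cite{ghid}, and from the iterated coverings of \cite{EFNT,DN}. The usual passage to a smooth set by transitivity of exponential attraction \cite{FGMZ} loses part of the rate. The variant in the Appendix avoids this loss.
\end{enumerate}

\section{Dispersion for the Clamped Plate}
In this section constants depend only on $\Omega$. Let $d(x)=\dist(x,\Gamma)$. Fix $d_0>0$ so that $d$ is smooth on the collar $\Omega_0=\{d<d_0\}$, up to its boundary, and the Jacobian of the normal coordinates there lies in $[1/2,2]$. Hardy's inequality gives
\begin{equation}\label{hardy}
\|d^{-1}\nabla z\|+\|d^{-2}z\|\le C\|\Delta z\|,\qquad z\in H_0^2 .
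\end{equation}
We first show that free waves spend little time near the boundary.

\begin{lemma}\label{layer}
There is $\theta\in(0,1/2]$ such that every solution of $z_{tt}+Az=0$ with $\|(z,z_t)\|_Y=1$ satisfies
\[
\int_0^1\!\!\int_\Omega d^{-4-\theta}z^2\,dx\,dt\le C .
\]
\end{lemma}

\begin{proof}
By density we may assume that $z$ is a finite sum of eigenmodes. Then $z$ is smooth on $\overline\Omega$, $z=O(d^2)$ and $\nabla z=O(d)$. Let $\phi\in C^\infty(\Omega)$ equal $d^{2-\theta}$ on $\Omega_0$. Put $a=\Delta\phi$ and $Xz=\nabla\phi\cdot\nabla z+\frac12az$. The operator $X$ is formally skew-symmetric. With subscripts denoting derivatives and repeated indices summed,
\[
\Delta Xz-X\Delta z=2\phi_{ij}z_{ij}+2a_iz_i+\tfrac12(\Delta a)z .
\]
All integrations by parts below are performed on $\{d>\delta\}$. The boundary terms are $O(\delta^{1-\theta})$ and vanish as $\delta\to0$. We have
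\begin{align*}
\int\Delta z\,\phi_{ij}z_{ij}&=\int\phi_{ij}z_{il}z_{jl}+\tfrac12a_{ij}z_iz_j-\tfrac12\Delta a\,|\nabla z|^2,\\
\int\Delta z\,a_iz_i&=\int-a_{ij}z_iz_j+\tfrac12\Delta a\,|\nabla z|^2,\\
\int\Delta z\,(\Delta a)z&=\int-\Delta a\,|\nabla z|^2+\tfrac12(\Delta^2a)z^2 .
\end{align*}
Therefore
\begin{equation}\label{mor}
-\frac d{dt}(z_t,Xz)=(\Delta^2z,Xz)=\int_\Omega2\phi_{ij}z_{il}z_{jl}-a_{ij}z_iz_j-\tfrac12\Delta a\,|\nabla z|^2+\tfrac14(\Delta^2a)z^2 .
\end{equation}
On $\Omega_0$,
\[
\nabla^2\phi=(2-\theta)(1-\theta)d^{-\theta}\nabla d\otimes\nabla d+O(1),\qquad|\nabla^j\phi|\le C_0\theta d^{2-j-\theta}+Cd^{2-j}\quad(j=4,6),
\]
where $C_0$ denotes constants independent of $\theta\in(0,1/2]$. Let $J=\int_{\Omega_0}d^{-\theta}|(\nabla^2z)\nabla d|^2$. For $\beta\ge2$ and $\psi$ vanishing to sufficient order at $0$, the one-dimensional Hardy inequality reads $\int_0^{d_0}s^{-\beta}\psi^2\le4\int_0^{d_0}s^{2-\beta}(\psi')^2$. Applying it along the normals, with $\beta=2+\theta$ and $\beta=4+\theta$, gives
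\begin{equation}\label{whardy}
\int_{\Omega_0}d^{-2-\theta}|\nabla z|^2+d^{-4-\theta}z^2\le C_0J .
\end{equation}
By \eqref{hardy} and \eqref{whardy}, the right side of \eqref{mor} is at least $(\frac32-C_0\theta)J-C\|\Delta z\|^2$. Fix $\theta$ so that $C_0\theta\le1/2$. By \eqref{hardy} we also have $|(z_t,Xz)|\le C$. Integrating \eqref{mor} in time gives $\int_0^1J\,dt\le C$, and \eqref{whardy} finishes the proof.
\end{proof}

We extend functions in $H_0^2(\Omega)$ by zero to $\R^2$. Let $I=\sum_N\Pi_N$, $N=1,2,4,\dots$, be a Littlewood--Paley decomposition on $\R^2$ with real kernels, where $\Pi_1$ contains the low frequencies. For $0<s<1$ put
\[
|z|_s=\sum_NN^{1+s}\|\Pi_Nz\|_{L^\infty(\R^2)} .
\]
This norm controls the $C^{1,s}$ norm. From now on $\alpha=\theta/128$.

\begin{proposition}\label{strich}
Let $I=[t_0,t_1]$ have length at most $1$. If $(z,z_t)\in C(I;Y)$ solves $z_{tt}+Az=g$ with $g\in L^1(I;L^2)$, then
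\[
\Big(\int_I|z|_{2\alpha}^2\,dt\Big)^{1/2}\le C\Big(\|(z,z_t)(t_0)\|_Y+\int_I\|g\|\,dt\Big).
\]
\end{proposition}

\begin{proof}
By Duhamel's formula and Minkowski's inequality, we may take $g=0$, $I=[0,1]$ and $\|(z,z_t)\|_Y=1$. Since $2\alpha<\theta/32$, it suffices to show that
\begin{equation}\label{block}
N\|\Pi_Nz\|_{L^2(I;L^\infty)}\le CN^{-\theta/32}.
\end{equation}
For bounded $N$ this follows from Bernstein's inequality. For large $N$ put $\delta=N^{-1+\theta/8}$. Choose a smooth cutoff $\chi$ with $\chi=0$ for $d\le\delta$, $\chi=1$ for $d\ge2\delta$, and $|\nabla^j\chi|\le C_j\delta^{-j}$.

\emph{The boundary layer.} Bernstein's inequality and Lemma \ref{layer} give
\[
N\|\Pi_N((1-\chi)z)\|_{L^2(I;L^\infty)}\le CN^2\|(1-\chi)z\|_{L^2(I;L^2)}\le CN^2\delta^{2+\theta/2}\le CN^{-\theta/8}.
\]

\emph{The interior.} The function $w=\chi z$ solves $w_{tt}+\Delta^2w=G$ on $\R^2$, where $G=\Delta^2(\chi z)-\chi\Delta^2z$. By Leibniz's rule and \eqref{hardy},
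\[
\|w_t\|+\|\Delta w\|\le C,\qquad G=4\dv(\Delta z\,\nabla\chi)+G_0,\qquad\|G_0\|\le C\delta^{-2}.
\]
Since $N\delta\ge1$, it follows that $\|\Pi_NG\|\le CN/\delta$. The function $\psi=\Pi_N(w_t+i\Delta w)$ satisfies
\[
\psi_t-i\Delta\psi=\Pi_NG,\qquad\|\psi(t)\|\le C .
\]
We use the Strichartz estimate $\|e^{it\Delta}\psi_0\|_{L^4(\R\times\R^2)}\le C\|\psi_0\|$ from \cite{strichartz}. With Duhamel's formula it gives $\|\psi\|_{L^4(I'\times\R^2)}\le C$ on each interval $I'\subset I$ of length at most $\delta/N$. Summing fourth powers, $\|\psi\|_{L^4(I\times\R^2)}\le C(N/\delta)^{1/4}$. Since $\operatorname{Im}\psi=\Delta\Pi_Nw$, Bernstein's inequality yields
\[
N\|\Pi_Nw\|_{L^4(I;L^\infty)}\le CN^{-1/2}(N/\delta)^{1/4}=C(N\delta)^{-1/4}=CN^{-\theta/32}.
\]
The two bounds prove \eqref{block}.
\end{proof}

\section{The Difference of Trajectories}
We begin with an estimate of the nonlinearity in terms of the dispersive norm.

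\begin{lemma}\label{tri}
For both models and all $a,z\in H_0^2$,
\[
\|\cT(a,z,z)\|\le C\|\Delta a\|\,\|\Delta z\|\,|z|_\alpha .
\]
\end{lemma}

\begin{proof}
For $f_B$ this follows from $\|\nabla z\|\le C|z|_\alpha$. For $f_V$ we have $3\cT(a,z,z)=-[a,v(z,z)]-2[z,v(a,z)]$, so it suffices to prove
\begin{equation}\label{airy2}
\|v(a,z)\|_{W^{2,\infty}}\le C\|\Delta a\|\,|z|_\alpha .
\end{equation}
Let $g_N=[a,\Pi_Nz]=\dv(\cof(\nabla^2a)\nabla\Pi_Nz)$ on $\Omega$. Then
\[
\|g_N\|\le CN^2\|\Delta a\|\,\|\Pi_Nz\|_{L^\infty},\qquad\|g_N\|_{H^{-1}}\le CN\|\Delta a\|\,\|\Pi_Nz\|_{L^\infty}.
\]
By elliptic regularity, $A^{-1}$ maps $L^2$ into $H^4$ and $H^{-1}$ into $H^3$. Interpolation gives
\[
\|A^{-1}g_N\|_{H^{3+\alpha}}\le CN^{1+\alpha}\|\Delta a\|\,\|\Pi_Nz\|_{L^\infty}.
\]
The series $\sum g_N$ converges to $[a,z]$ in $L^1\subset H^{-2}$, and $H^{3+\alpha}\subset W^{2,\infty}$. This proves \eqref{airy2}.
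\end{proof}

Let $u^1,u^2$ solve \eqref{plate}, with $\|(u^i,u^i_t)\|_Y\le R$ for all times considered. Their difference solves
\begin{equation}\label{lin}
z_{tt}+kz_t+Az+M(t)z=Lz,
\end{equation}
where
\[
M(t)z=f'(0)z+\cT(u^1,u^1,z)+\cT(u^1,u^2,z)+\cT(u^2,u^2,z).
\]
For $u^1=u^2$, equation \eqref{lin} is the linearization of \eqref{plate}. The operator $M(t)$ is symmetric, and $\|M(t)z\|\le P_R\|\Delta z\|$. For any finite energy solution of \eqref{lin} put
\[
Z=\|(z,z_t)\|_Y,\qquad\eta=z_t+\tfrac k2z,\qquad H=\|\eta\|^2+\|\Delta z\|^2+(Mz,z)-\tfrac{k^2}4\|z\|^2 .
\]
Then $H=Z^2+k(z,z_t)+(Mz,z)$, so
\begin{equation}\label{HZ}
|H-Z^2|\le P_RZ\|z\| .
\end{equation}
The symmetry of $\cT$ gives $\frac d{dt}(Mz,z)=2(Mz,z_t)+\dot M[z]$, where
\begin{equation}\label{Mdot}
\dot M[z]=\big(\cT(2u^1+u^2,z,z),u^1_t\big)+\big(\cT(u^1+2u^2,z,z),u^2_t\big).
\end{equation}
Every term here is continuous in the energy topology, so the identity is justified by mollifying in time. Since $\eta_t+\frac k2\eta+(A+M-\frac{k^2}4)z=Lz$, we obtain
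\begin{equation}\label{H}
H'+kH=\cR:=\dot M[z]+2(Lz,\eta).
\end{equation}

\begin{lemma}\label{rem}
Let $\kappa=\min\{\alpha/4,\sigma/2\}$. On every interval $I$ of length at most $1$,
\[
\int_I|\cR|\,dt\le P_R\Big(\sup_IZ\Big)^{2-\kappa}\Big(\sup_I\|z\|\Big)^\kappa .
\]
\end{lemma}

\begin{proof}
Splitting the sum that defines $|z|_\alpha$ at $N=K$, and using Bernstein's inequality, gives
\[
|z|_\alpha\le K^{-\alpha}|z|_{2\alpha}+CK^3\|z\|\qquad\text{for all }K>0 .
\]
Optimizing in $K$ and using $\|z\|\le C|z|_{2\alpha}$, we get $|z|_\alpha\le C|z|_{2\alpha}^{1-\kappa}\|z\|^\kappa$. Lemma \ref{tri} now yields
\[
|\dot M[z]|\le P_RZ\,|z|_{2\alpha}^{1-\kappa}\|z\|^\kappa .
\]
Proposition \ref{strich} applies with $g=Lz-kz_t-Mz$, and $\|g\|\le P_RZ$. Thus $\int_I|z|_{2\alpha}^2\le P_R\sup_IZ^2$, and H\"older's inequality handles $\dot M[z]$. For the other term, interpolation gives
\begin{equation}\label{interp}
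\|z\|_{H^{2-\sigma}}\le C\|\Delta z\|^{1-\sigma/2}\|z\|^{\sigma/2},
\end{equation}
so $|(Lz,\eta)|\le PZ^{2-\kappa}\|z\|^\kappa$.
\end{proof}

\begin{proposition}\label{qsprop}
In the setting above, $Z(t)\le2e^{-kt/2}Z(0)+P_R\sup_{[0,t]}\|z\|$ for all $t\ge0$.
\end{proposition}

\begin{proof}
Fix $t>0$ and let $\ell=\sup_{[0,t]}\|z\|$. We may assume $\ell>0$. For $K\ge1$, to be chosen, set
\[
\Phi(s)=e^{-ks/2}Z(0)+K\ell,\qquad\Theta=\max_{[0,t]}Z/\Phi .
\]
Then $\ell\le\Phi(s)/K$. Let the maximum be attained at $s$. Put $\tau_0=\min\{1,1/k\}$ and
\[
I_j=[s-(j+1)\tau_0,\,s-j\tau_0]\cap[0,s],\qquad j\ge0 .
\]
On $I_j$ we have $Z\le\Theta e^{k(j+1)\tau_0/2}\Phi(s)$. By Lemma \ref{rem},
\begin{align*}
\int_0^se^{-k(s-\tau)}|\cR|\,d\tau&\le P_R\Theta^{2-\kappa}\Phi(s)^{2-\kappa}\ell^\kappa\sum_{j\ge0}e^{-kj\tau_0}e^{(1-\kappa/2)k(j+1)\tau_0}\\
&\le P_RK^{-\kappa}\Theta^{2-\kappa}\Phi(s)^2 .
\end{align*}
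Here the geometric series is at most $C(1+(\kappa k\tau_0)^{-1})\le P$. Now integrate \eqref{H}, and use \eqref{HZ} at times $0$ and $s$. This gives
\[
Z(s)^2\le e^{-ks}Z(0)^2+P_RK^{-1}(1+\Theta)\Phi(s)^2+P_RK^{-\kappa}\Theta^{2-\kappa}\Phi(s)^2 .
\]
Dividing by $\Phi(s)^2$, we find $\Theta^2\le1+P_RK^{-\kappa}(1+\Theta^2)$. The choice $K=(2P_R)^{1/\kappa}$ gives $\Theta^2\le3$.
\end{proof}

\section{Ultimate Dissipativity with Polynomial Bounds}
The Lyapunov argument in this section is the one in \cite{springer,HLW}. To control the radius of the absorbing set, we need a quantitative form of the low frequency estimate used there.

\begin{lemma}\label{coerc}
There is $q=q(\sigma)$ such that, for $u\in H_0^2$ and $0<\delta\le1$,
\[
\|\nabla u\|^2+\|u\|_{H^{2-\sigma}}^2\le\delta\big(\|\Delta u\|^2+\cN(u)\big)+C\delta^{-q}.
\]
\end{lemma}

\begin{proof}
By \eqref{interp} and the inequalities of Young and Poincar\'e, it suffices to estimate $\|\nabla u\|^2$, and to do so for small $\delta$. For $f_B$ this is Young's inequality.

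For $f_V$, define $h$ on $\R_+$ as follows. We set $h(0)=0$. The derivative $h'$ is continuous and piecewise linear: it rises from $0$ to $2/\delta$ on $[0,\delta^2]$, returns to $0$ on $[\delta^2,\delta]$, and vanishes afterwards. Thus $h=1$ on $[\delta,\infty)$. Let $\phi_0=\frac12|x|^2-C_1$, with $C_1$ chosen so that $\phi_0\le0$ on $\Omega$, and put $\phi=\phi_0h(d)\in H_0^2\cap W^{2,\infty}$. Then $\|\Delta\phi\|\le C\delta^{-2}$. Where $d>\delta^2$ we have $\phi_0h''(d)\ge0$. Hence, as symmetric matrices,
\[
\nabla^2\phi\ge\big(1-C\delta^{-1}\mathbf 1_{\{d<\delta\}}-C\delta^{-3}\mathbf 1_{\{d<\delta^2\}}\big)I\ge(1-C\delta d^{-2})I .
\]
A symmetric $2\times2$ matrix and its cofactor matrix have the same eigenvalues. By \eqref{hardy},
\[
(\Delta v(u),\Delta\phi)=-([u,\phi],u)=\int_\Omega\cof(\nabla^2\phi)\nabla u\cdot\nabla u\ge\|\nabla u\|^2-C\delta\|\Delta u\|^2 .
\]
So $\|\nabla u\|^2\le C\delta\|\Delta u\|^2+C\delta^{-2}\cN(u)^{1/2}\le C\delta(\|\Delta u\|^2+\cN(u))+C\delta^{-5}$. Rescaling $\delta$ completes the proof.
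\end{proof}

\begin{proposition}\label{absorb}
If $\|y\|_Y\le R$, then $\|S_ty\|_Y\le P_R$ for all $t\ge0$. There is a forward invariant absorbing set $\cB$ with $\sup_{y\in\cB}\|y\|_Y\le P$.
\end{proposition}

\begin{proof}
Put $V=\mathcal E+\frac k2(u,u_t)+\frac{k^2}4\|u\|^2$ and $G=\|u_t\|^2+\|\Delta u\|^2+\cN(u)$. The equation gives
\[
V'=-\tfrac k2G-\tfrac k2(f'(0)u,u)+\tfrac k2(p,u)+\big(Lu,u_t+\tfrac k2u\big).
\]
The terms of $V$ and $V'$ that are not constituents of $G$ are bounded by $P(1+n^2+n\|u_t\|)$, where $n=\|\nabla u\|+\|u\|_{H^{2-\sigma}}$. Apply Lemma \ref{coerc}, with $\delta^{-1}$ a sufficiently large polynomial in $\Lambda$. We get
\[
\tfrac18G-P\le V\le G+P,\qquad V'\le-\tfrac k4G+P\le-\tfrac k4V+P_1,
\]
with $P_1$ of the form $P$. Both claims follow, with $\cB=\{V\le1+4P_1/k\}$.
\end{proof}

Theorem \ref{quasi} follows from Propositions \ref{qsprop} and \ref{absorb}.

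\section{Smooth Exponential Attractors: Proof of Theorem \ref{main}}
\subsection{A Smooth Set Attracting at Rate $k/2$}
\begin{lemma}\label{avg}
Let $\|y\|_Y\le R$, $t\ge0$ and $h>0$. Suppose that $\|S_{t+s}y-S_ty\|_Y\le Kh$ for $0\le s\le h$. Then $\bar y=h^{-1}\int_0^hS_{t+s}y\,ds$ satisfies
\[
\|\bar y-S_ty\|_Y\le Kh,\qquad\|\bar y\|_W\le2K+P_R .
\]
\end{lemma}

\begin{proof}
The first bound is immediate. Write $\bar y=(\bar u_0,\bar u_1)$. Then $\bar u_1=h^{-1}(u(t+h)-u(t))$, so $\|\Delta\bar u_1\|\le K$. Averaging \eqref{plate} gives
\[
A\bar u_0=-\frac{u_t(t+h)-u_t(t)}h+\frac1h\int_t^{t+h}\big(p+Lu-ku_t-f(u)\big)\,d\tau .
\]
The right side has $L^2$ norm at most $K+P_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $\|y\|_Y\le R$. Apply \eqref{qs} to $S_sy$ and $y$, noting that $\|u(\tau+s)-u(\tau)\|\le P_Rs$. This gives
\begin{equation}\label{shift}
\|S_{t+s}y-S_ty\|_Y\le2e^{-kt/2}\|S_sy-y\|_Y+P_Rs,\qquad t,s\ge0 .
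\end{equation}
For $y\in\cB$ we have $\|S_sy-y\|_Y\le P$. So Lemma \ref{avg} applies with $h=e^{-kt/2}$ and $K=P$. Hence there is a closed ball $\cS_0$ of $W$, centered at $0$ and of radius $P$, such that
\begin{equation}\label{attr}
\dist_Y(S_t\cB,\cS_0)\le Pe^{-kt/2},\qquad t\ge0 .
\end{equation}

Now let $y\in\cS_0$. Duhamel's formula for the unitary group of the undamped linear plate gives $\|S_sy-y\|_Y\le s\|y\|_W+Ps\le Ps$. By \eqref{shift},
\begin{equation}\label{lip}
\|S_{t+s}y-S_ty\|_Y\le Ps,\qquad t,s\ge0 .
\end{equation}
Lemma \ref{avg} with $h\to0$ then shows that $\|S_ty\|_W\le P$ for all $t\ge0$. Let $\cS$ be the closure in $Y$ of $\bigcup_{t\ge0}S_t\cS_0$. This set is forward invariant, bounded by $P$ in $W$, and compact in $Y$. It attracts at rate $k/2$ by \eqref{attr}. By continuity, \eqref{lip} holds for all $y\in\cS$.
\end{proof}

\subsection{Contraction of Volumes}
Fix $a\in\cS$, and write $S_ta=(u(t),u_t(t))$. Let $\cD(t)$ be the solution operator on $Y$ of \eqref{lin} with $u^1=u^2=u$. It is invertible, since \eqref{lin} can be solved backward in time. For a subspace $F\subset Y$ of dimension $n$, let $J(t,F)$ be the factor by which $\cD(t)$ multiplies $n$-dimensional volume on $F$.

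\begin{lemma}\label{vol}
There is $P_2\ge1$ of the form $P$ such that, for all $a\in\cS$, $t\ge0$ and $F$,
\[
J(t,F)\le P_2^{\,n}\exp\Big\{t\Big(-\frac k2n+P_2n^{1-\sigma/2}\Big)\Big\}.
\]
\end{lemma}

\begin{proof}
Choose $\beta\le P$ so large that the quadratic form
\[
Q_t(z,z_t)=\|\eta\|^2+\|\Delta z\|^2+(M(t)z,z)+\beta\|z\|^2
\]
lies between $\frac12Z^2$ and $PZ^2$. Since $\cS$ is bounded in $W$, we have $\|\Delta u_t\|\le P$. By \eqref{Mdot} and symmetry,
\[
|\dot M[z]|=6\,|(\cT(u,u_t,z),z)|\le P\|\Delta z\|\,\|z\| .
\]
Also $Q_t=H+(\beta+\frac{k^2}4)\|z\|^2$, and $\frac d{dt}\|z\|^2+k\|z\|^2=2(z,\eta)$. Thus \eqref{H} gives, along every solution of \eqref{lin},
\begin{equation}\label{Q}
\frac d{dt}Q_t\le-kQ_t+PQ_t^{1/2}\|z\|_{H^{2-\sigma}} .
\end{equation}

Let $g(t)$ be the Gram determinant, with respect to $Q_t$, of the image under $\cD(t)$ of a basis of $F$. A constant change of basis does not affect $g'/g$. Hence, at a given time $t$,
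\[
\frac{g'}g=\sum_{j=1}^n\frac d{dt}Q_t(\xi_j(t)),
\]
where $\xi_j=(z^j,z^j_t)$ are any solutions whose values at that time form a $Q_t$-orthonormal basis of $\cD(t)F$.

We choose this basis in the order $j=n,n-1,\dots,1$. At step $j$, the $Q_t$-orthogonal complement in $\cD(t)F$ of the vectors already chosen has dimension $j$. So we can require that $z^j\perp\varphi_1,\dots,\varphi_{j-1}$ in $L^2$. Then $\|z^j\|\le\lambda_j^{-1/2}\|\Delta z^j\|\le C/j$, and \eqref{interp} gives $\|z^j\|_{H^{2-\sigma}}\le Cj^{-\sigma/2}$. Summing \eqref{Q} over $j$ and using $\sigma<2$, we get
\[
g'/g\le-kn+Pn^{1-\sigma/2}.
\]
Integrate in time and take square roots. Passing from $Q_0$ and $Q_t$ to the norm of $Y$ costs a factor $P^n$.
\end{proof}

\begin{lemma}\label{cover}
Let $0<\gamma<k/2$ and $\e=k/2-\gamma$. There are $T,r_0>0$ and $\mathsf N\ge1$, with
\[
\log\mathsf N\le PT\e^{1-2/\sigma},
\]
such that the following holds. For $a\in\cS$ and $0<r\le r_0$, the image under $S_T$ of the closed ball of radius $4r$ about $a$ is covered by at most $\mathsf N$ closed balls of radius $e^{-\gamma T}r$.
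\end{lemma}

\begin{proof}
Put $T=2\e^{-1}\log(48P_2)$, $\rho=e^{-\gamma T}/8$ and $\cD=\cD(T)$. By Lemma \ref{vol}, every $n$-dimensional subspace $F$ satisfies
\begin{equation}\label{count}
(6/\rho)^nJ(T,F)\le\exp\Big\{T\Big(P_2n^{1-\sigma/2}-\frac\e2n\Big)\Big\}\le\mathsf N:=\exp\Big\{TP_2(2P_2/\e)^{2/\sigma-1}\Big\}.
\end{equation}
Let $F_*$ be the spectral subspace of $\cD^*\cD$ for the interval $(\rho^2/4,\infty)$. If $F\subset F_*$, then $J(T,F)\ge(\rho/2)^n$, and \eqref{count} gives $3^n\le\mathsf N$. So $F_*$ has finite dimension, which we call $n$.

Let $E$ be the image under $\cD$ of the unit ball of $F_*$. This ellipsoid contains the ball of radius $\rho/2$ in $\cD F_*$. Take a maximal $\rho/2$-separated subset of $E$. The open balls of radius $\rho/4$ in $\cD F_*$ about its points are disjoint and lie in $\frac32E$. Comparing volumes, this subset has at most $(6/\rho)^nJ(T,F_*)\le\mathsf N$ points. On $F_*^\perp$ the norm of $\cD$ is at most $\rho/2$. Thus $\cD$ maps the unit ball of $Y$ into a union of at most $\mathsf N$ balls of radius $\rho$.

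Finally, $f:H_0^2\to L^2$ is a bounded cubic polynomial. Gronwall's inequality therefore gives
\[
\|S_T(a+\xi)-S_Ta-\cD\xi\|_Y\le C_T\|\xi\|_Y^2,\qquad a\in\cS,\quad\|\xi\|_Y\le1,
\]
with $C_T$ independent of $a$. It remains to choose $r_0\le1/4$ with $16C_Tr_0\le e^{-\gamma T}/2$.
\end{proof}

\subsection{Completion of the Proof}
Let $k/4\le\gamma<k/2$. We apply Proposition \ref{abstract} of the Appendix. Its hypothesis (a) follows from \eqref{attr}, (b) from \eqref{lip} and the Lipschitz continuity of $S_t$, and (c) from Lemma \ref{cover}. We obtain a fractal exponential attractor $\cA_\gamma\subset\cS$ of rate $\gamma$, with
\[
\dim_f\cA_\gamma\le1+P\gamma^{-1}\e^{1-2/\sigma}\le P\e^{1-2/\sigma}.
\]
For $\gamma<k/4$ we take $\cA_\gamma=\cA_{k/4}$. This proves (ii). The global attractor $\cA$ is bounded and invariant, so it lies in every closed attracting set. Thus $\cA\subset\cA_{k/4}$, which proves (iii). \qed

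\section{Optimality: Proof of Theorem \ref{sharp}}
\subsection{The Rate of Attraction}
Fix $t>0$; the case $t=0$ follows from the last step below. Let $y$ be the center of $B$, and put $y_n=y+R(0,\varphi_n)$. Let $u^n$ and $u$ be the corresponding solutions. They are bounded in $C([0,t];H_0^2)\cap C^1([0,t];L^2)$. By the Arzel\`a--Ascoli theorem, a subsequence of $u^n$ converges in $C([0,t];H^{2-\sigma})$ to some $u^\infty$.

The symmetry of $M$ gives $\|f(w^1)-f(w^2)\|_{H^{-2}}\le C\|w^1-w^2\|$ on bounded subsets of $H_0^2$. So $u^\infty$ is a finite energy weak solution of \eqref{plate} with data $y$. It solves the linear plate equation with a right side in $L^\infty(0,t;L^2)$, so it is a mild solution. Hence $u^\infty=u$.

Thus $z^n=u^n-u\to0$ in $C([0,t];L^2)$. Since $z^n_{tt}$ is bounded in $L^\infty(0,t;H^{-2})$, we also have $S_ty_n\rightharpoonup S_ty$ in $Y$. By \eqref{HZ}, \eqref{H} and Lemma \ref{rem},
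\[
\|S_ty_n-S_ty\|_Y\to Re^{-kt/2}.
\]
Let $x_n\in K$ be nearest to $S_ty_n$, and pass to a subsequence with $x_n\to x$. Weak convergence gives
\[
\|S_ty_n-x_n\|_Y^2\to R^2e^{-kt}+\|S_ty-x\|_Y^2 .
\]
This proves (i).

\subsection{The Spectrum in the Disc}
From now on the data are those of (ii), so that $f'(0)=0$. The operator $L_\sigma$ preserves real functions. It is bounded from $H^{2-\sigma}$ to $L^2$, by interpolation from the boundedness of $\partial_\omega^2:H^2\to L^2$.

The operators $A$ and $L_\sigma$ have a common orthonormal basis of complex eigenfunctions $\psi=g(r)e^{im\omega}$. If $z\in H_0^2$ contains only the angular mode $m$, then $m^2\|z\|^2\le\|\nabla z\|^2\le\|\Delta z\|\,\|z\|$. So the corresponding eigenvalues of $A$ satisfy $\lambda\ge m^4$.

Let $N\ge1$ be an integer with $N^2\ge k$, and let $N\le m\le2N$. In the angular mode $m$, take $N$ test functions whose radial profiles are rescaled copies of one bump function, supported in disjoint annuli of width $1/(2N)$ in $\{1/2<r<1\}$. The min-max principle shows that this mode carries at least $N$ eigenvalues $\lambda\le CN^4$.

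For such an eigenfunction, the linearization of \eqref{plate} at $0$ has characteristic roots
\[
\mu_\pm=-\tfrac k2\pm\zeta,\qquad\zeta^2=\tfrac{k^2}4-\lambda+im^{2-\sigma},\qquad\operatorname{Re}\zeta>0 .
\]
We have $|\zeta|\le CN^2$ and $2\operatorname{Re}\zeta\,\operatorname{Im}\zeta=m^{2-\sigma}$. Therefore
\begin{equation}\label{roots}
\operatorname{Re}\mu_+\ge-\tfrac k2+c_1N^{-\sigma},
\end{equation}
with $c_1>0$ independent of $k$ and $N$.

\begin{proof}[Proof of (iii)]
For small $k$ take $N=\lfloor(c_1/k)^{1/\sigma}\rfloor$. By \eqref{roots}, there are at least $N^2$ eigenvalues with positive real part, counted with multiplicity. The map $S_1$ is smooth. Its derivative at $0$ is a compact perturbation of the time-one map of the linear damped plate, so its essential spectral radius is less than $1$. Its spectrum outside the closed unit disc therefore consists of finitely many eigenvalues of finite multiplicity. By the unstable manifold theorem (see \cite{BV}), the fixed point $0$ has a local $C^1$ unstable manifold whose dimension is their total multiplicity. Its points lie on bounded full trajectories, and hence in $\cA$. So $\dim_f\cA\ge N^2$.
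\end{proof}

\subsection{The Dimension of Exponentially Attracting Sets}
We now prove (ii). Constants may depend on $k$ and $\sigma$.

\emph{Step 1: a stable invariant subspace.} For an integer $m_0\ge1$, let $Y_0\subset Y$ consist of the pairs that change sign under rotation by $\pi/m_0$. Their angular modes are odd multiples of $m_0$. The equation commutes with rotations and with $u\mapsto-u$, so $Y_0$ is invariant under $S_t$. On $Y_0$,
\[
\|z\|\le m_0^{-2}\|\Delta z\|,\qquad\|L_\sigma z\|\le m_0^{-\sigma}\|\Delta z\| .
\]
For two solutions of norm at most $R$ we also have $|(Mz,z)|+|\dot M[z]|\le CR^2Z^2$. Fix $m_0$ large and $R$ small. Then, for two such solutions in $Y_0$, we have $Z^2/2\le H\le2Z^2$, and \eqref{H} gives $H'\le-\frac k2H$.

Take one of the two solutions to be zero. A continuity argument shows that solutions starting in the ball $B_0\subset Y_0$ of radius $R_0\le R/4$ keep their norm below $R$. Consequently
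\[
\|S_ty_1-S_ty_2\|_Y\le2e^{-kt/4}\|y_1-y_2\|_Y,\qquad y_1,y_2\in B_0 .
\]
Since $f$ is cubic and $S_t0=0$, it follows that
\begin{equation}\label{cubic}
\|f(u^1(t))-f(u^2(t))\|\le CR_0^2e^{-3kt/4}\|y_1-y_2\|_Y .
\end{equation}

\emph{Step 2: slowly decaying directions.} Let $\e=k/2-\gamma$ be small, and put $N=\lfloor(c_1/2\e)^{1/\sigma}\rfloor$. Let $\{\psi_\iota\}_{\iota\in\mathcal I}$ be the eigenfunctions found above for which $m\in[N,2N]$ is an odd multiple of $m_0$. Then $|\mathcal I|\ge N^2/(4m_0)$. By \eqref{roots}, their roots satisfy $-\operatorname{Re}\mu_{+,\iota}\le\gamma-\e$.

Let $F\subset Y_0$ consist of the pairs $(0,u_1)$ with $u_1$ in the real span of the functions $\operatorname{Re}\psi_\iota$ and $\operatorname{Im}\psi_\iota$. Its dimension is $n=2|\mathcal I|\ge c\e^{-2/\sigma}$. Define
\[
\pi(u_0,u_1)=\big((u_1-\mu_{-,\iota}u_0,\psi_\iota)\big)_{\iota\in\mathcal I}\in\mathbb C^{\mathcal I},\qquad D=\operatorname{diag}(\mu_{+,\iota}).
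\]
On $F$ we have $|\pi y|=\|y\|_Y/\sqrt2$. Along solutions,
\[
\frac d{dt}\pi S_ty=D\pi S_ty-\big((f(u),\psi_\iota)\big)_{\iota\in\mathcal I}.
\]
Also $\|e^{-tD}\|\le e^{(\gamma-\e)t}\le e^{kt/2}$. By \eqref{cubic} and Bessel's inequality, for $y_1,y_2\in F\cap B_0$,
\[
\big|e^{-tD}\pi(S_ty_1-S_ty_2)-\pi(y_1-y_2)\big|\le CR_0^2\|y_1-y_2\|_Y\int_0^\infty e^{-ks/4}\,ds .
\]
Choosing $R_0$ small, we conclude that for some $c_2>0$ independent of $t$,
\begin{equation}\label{sep}
\|S_ty_1-S_ty_2\|_Y\ge c_2e^{-(\gamma-\e)t}\|y_1-y_2\|_Y .
\end{equation}

\emph{Step 3: counting.} Suppose that $\dist_Y(S_tB_0,K)\le C_2e^{-\gamma t}$ for large $t$. The ball $F\cap B_0$ contains at least $c_3e^{n\e t}$ points at mutual distance at least $3C_2c_2^{-1}e^{-\e t}$, with $c_3>0$ independent of $t$. By \eqref{sep}, their images are $3C_2e^{-\gamma t}$-separated. So $K$ contains at least $c_3e^{n\e t}$ points that are $C_2e^{-\gamma t}$-separated. Letting $t\to\infty$ gives
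\[
\dim_fK\ge\frac{n\e}\gamma\ge c\,\e^{1-2/\sigma}.
\]
A set that attracts at rate $k/2$ also attracts at every smaller rate. Since $1-2/\sigma<0$, such a set has infinite dimension. \qed

\section{Open Questions}
Theorem \ref{sharp}(iii) shows that a power of $1/k$ is unavoidable in Theorem \ref{main}(iii). The power that our proof gives is far larger than $2/\sigma$, and we do not know the best one.

The exponent in Theorem \ref{main}(ii) is optimal over the class of operators $L$ considered here. A particular operator may behave better. We do not know whether $L=-U\partial_x$ admits a fractal exponential attractor of rate exactly $k/2$.

\section{Appendix: Exponential Attractors inside a Given Set}
The following variant of the constructions in \cite{EFNT,DN} places the attractor in a prescribed compact set without reducing the rate.

\begin{proposition}\label{abstract}
Let $(S_t,Y)$ be a dynamical system on a Banach space, with a bounded, forward invariant absorbing set $\cB$ and a nonempty, compact, forward invariant set $\cS$. Let $\gamma,T,r_0>0$ and $\mathsf N\ge1$. Assume that:
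\begin{enumerate}
\item[(a)] $e^{\gamma t}\dist_Y(S_t\cB,\cS)\to0$ as $t\to\infty$;
\item[(b)] the map $(t,y)\mapsto S_ty$ is Lipschitz on $[0,T]\times\cS$;
\item[(c)] for $a\in\cS$ and $0<r\le r_0$, the image under $S_T$ of the closed ball of radius $4r$ about $a$ is covered by at most $\mathsf N$ closed balls of radius $e^{-\gamma T}r$.
\end{enumerate}
Then $\cS$ contains a fractal exponential attractor of rate $\gamma$ and dimension at most $1+(\log\mathsf N)/(\gamma T)$.
\end{proposition}

\begin{proof}
Let $r_n=r_0e^{-\gamma nT}$. By (a), for large $t_1$ the set $X_0=\cS\cup S_{t_1}\cB$ satisfies $\dist_Y(S_{nT}X_0,\cS)\le r_n$ for all $n\ge0$. This set is forward invariant and absorbing. Define
\[
X_{n+1}=S_TX_n\cup\{a\in\cS:\ \dist(a,S_TX_n)\le r_{n+1}\}.
\]
We have $X_1\subset X_0$, and $r_n$ decreases. By induction,
\[
S_TX_n\subset X_{n+1}\subset X_n,\qquad S_{nT}X_0\subset X_n\subset\cS\cup S_{nT}X_0 .
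\]
In particular, each point of $S_TX_n$ lies within $r_{n+1}$ of $\cS$.

We claim that there are sets $E_n\subset\cS\cap X_n$, with $|E_n|\le|E_0|\mathsf N^n$, such that the closed balls of radius $4r_n$ about the points of $E_n$ cover $X_n$. For $E_0$ take a finite $r_0$-net of $\cS$. Given $E_n$, hypothesis (c) covers $S_TX_n$ by at most $|E_0|\mathsf N^{n+1}$ balls of radius $r_{n+1}$. For each ball that meets $S_TX_n$, choose a point $x$ of the intersection, and then $a\in\cS$ with $\|a-x\|_Y\le r_{n+1}$. Let $E_{n+1}$ consist of these points $a$; they belong to $X_{n+1}$. The balls of radius $3r_{n+1}$ about them cover $S_TX_n$. So the balls of radius $4r_{n+1}$ cover $X_{n+1}$, and the claim follows.

Put $\mathcal M_0=\bigcup_{j,l\ge0}S_{jT}E_l\subset\cS$. If $j+l\ge n$, then $S_{jT}E_l\subset X_{j+l}\subset X_n$. The sets with $j+l<n$ contain at most $n^2|E_0|\mathsf N^n$ points in total. Hence $\mathcal M_0$ is covered by at most $(1+n^2)|E_0|\mathsf N^n$ balls of radius $4r_n$, and
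\[
\dim_f\mathcal M_0\le\frac{\log\mathsf N}{\gamma T}.
\]
Let $\mathcal M$ be the closure of $\bigcup_{0\le t\le T}S_t\mathcal M_0$. It is a compact, forward invariant subset of $\cS$. By (b), $\dim_f\mathcal M\le1+\dim_f\mathcal M_0$. For $nT\le t<(n+1)T$ we have $S_tX_0\subset S_{nT}X_0\subset X_n$, so
\[
\dist_Y(S_tX_0,\mathcal M)\le4r_n\le4r_0e^{\gamma T}e^{-\gamma t}.
\]
Since $X_0$ is absorbing, $\mathcal M$ attracts at rate $\gamma$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{anton} R. Anton, Strichartz inequalities for Lipschitz metrics on manifolds and nonlinear Schr\"odinger equation on domains, \emph{Bull. Soc. Math. France} 136 (2008), 27--65.
\bibitem{BV} A. V. Babin and M. I. Vishik, \emph{Attractors of Evolution Equations}, North-Holland, 1992.
\bibitem{BGLW} D. Bonheure, F. Gazzola, I. Lasiecka and J. T. Webster, Long-time dynamics of a hinged-free plate driven by a non-conservative force, arXiv:2007.01801.
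\bibitem{BGT} N. Burq, P. G\'erard and N. Tzvetkov, Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds, \emph{Amer. J. Math.} 126 (2004), 569--605.
\bibitem{memoir} I. Chueshov and I. Lasiecka, Long-time behavior of second order evolution equations with nonlinear damping, \emph{Mem. Amer. Math. Soc.} 195 (2008), no. 912.
\bibitem{springer} I. Chueshov and I. Lasiecka, \emph{Von Karman Evolution Equations}, Springer, 2010.
\bibitem{CLW} I. Chueshov, I. Lasiecka and J. T. Webster, Attractors for delayed, non-rotational von Karman plates with applications to flow-structure interactions without any damping, \emph{Comm. Partial Differential Equations} 39 (2014), 1965--1997.
\bibitem{CS} R. Czaja and S. Sonner, A panoramic view of exponential attractors, arXiv:2506.10388.
\bibitem{DN} L. Dung and B. Nicolaenko, Exponential attractors in Banach spaces, \emph{J. Dynam. Differential Equations} 13 (2001), 791--806.
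\bibitem{EFNT} A. Eden, C. Foias, B. Nicolaenko and R. Temam, \emph{Exponential Attractors for Dissipative Evolution Equations}, Masson and Wiley, 1994.
\bibitem{FGMZ} P. Fabrie, C. Galusinski, A. Miranville and S. Zelik, Uniform exponential attractors for a singularly perturbed damped wave equation, \emph{Discrete Contin. Dyn. Syst.} 10 (2004), 211--238.
\bibitem{FHLT} A. Favini, M. A. Horn, I. Lasiecka and D. Tataru, Global existence, uniqueness and regularity of solutions to a von K\'arm\'an system with nonlinear boundary dissipation, \emph{Differential Integral Equations} 9 (1996), 267--294; addendum, 10 (1997), 197--200.
\bibitem{GLW} P. G. Geredeli, I. Lasiecka and J. T. Webster, Smooth attractors of finite dimension for von Karman evolutions with nonlinear frictional damping localized in a boundary layer, \emph{J. Differential Equations} 254 (2013), 1193--1229.
\bibitem{ghid} J.-M. Ghidaglia, Finite dimensional behavior for weakly damped driven Schr\"odinger equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 5 (1988), 365--405.
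\bibitem{HLW} J. Howell, I. Lasiecka and J. T. Webster, Quasi-stability and exponential attractors for a non-gradient system---applications to piston-theoretic plates with internal damping, \emph{Evol. Equ. Control Theory} 5 (2016), 567--603; arXiv:1609.02211 (numbering follows the arXiv version).
\bibitem{IKZ} A. A. Ilyin, A. G. Kostianko and S. V. Zelik, Sharp bounds on the attractor dimensions for damped wave equations, arXiv:2409.18801.
\bibitem{LRR} I. Lasiecka, J. H. Rodrigues and M. Roy, Attractors for second order in time non-conservative dynamics with nonlinear damping, arXiv:2507.04154.
\bibitem{LS} S. P. Levandosky and W. A. Strauss, Time decay for the nonlinear beam equation, \emph{Methods Appl. Anal.} 7 (2000), 479--488.
\bibitem{strichartz} R. S. Strichartz, Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations, \emph{Duke Math. J.} 44 (1977), 705--714.
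\bibitem{temam} R. Temam, \emph{Infinite-Dimensional Dynamical Systems in Mechanics and Physics}, 2nd ed., Springer, 1997.
\bibitem{webster} J. T. Webster, Attractors and determining functionals for a flutter model: finite dimensionality out of thin air, arXiv:1904.11016.
\end{thebibliography}

\end{document}
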